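\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
{\large\bf Stability and Hierarchy of Randall-Sundrum Brane-World\\ in $f(R)$ Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the two-brane Randall-Sundrum model in five-dimensional $f(R)$ gravity, with pure-tension branes, exact junction conditions and full back-reaction. Among theories with $f_R>0$ and $f_{RR}\neq0$, we determine all that have a linearly stable solution. Each of them has exactly one such solution for every hierarchy $e^N$, and its radion is massive without any extra field. For $f=R+\alpha R^2-\Lambda$ the condition is $\alpha>0$ and $-1<4\alpha\Lambda<0$. We also prove that stability always has a cost: the visible tension is tuned to relative accuracy $O(e^{-N})$, and the radion mass squared is $O(e^{-3N})$. The sharp exponents are $\Delta-4$ and $\Delta-2$, where $\Delta>5$ is fixed by the scalaron mass.
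\end{abstract}

\section{Introduction}

Brane-world models place the observed Universe on a hypersurface in a spacetime of higher dimension. They go back to the domain wall of Rubakov and Shaposhnikov \cite{rush}, and were applied to the hierarchy problem by Arkani-Hamed, Dimopoulos and Dvali \cite{add}. In the two-brane model of Randall and Sundrum (RSI) \cite{rs}, a slice of AdS$_5$ lowers all mass scales on the visible brane by a factor $e^{N}\approx10^{16}$. There $N$ is a free modulus, the radion. Goldberger and Wise fixed it by adding a bulk scalar \cite{gw}.

The bulk curvature of RSI is close to the fundamental scale, so higher-curvature terms may matter. Nakada and Ketov \cite{nk} added an $R^2$ term. They argued that the extra scalar (the scalaron) settles at the minimum of its potential, after which the RSI solution applies. It was later proposed that higher-curvature terms can also stabilize the radion and give the hierarchy without tuning \cite{cs,das,ems}, and Kaluza-Klein (KK) gravitons have been studied on such a background \cite{kms}. These works either prescribe the scalaron on the branes or keep a kink in the warp factor, and they infer stability from a reduced radion potential.

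A brane of given tension does not leave this freedom. The junction conditions of $f(R)$ gravity \cite{ppd,dss} forbid the kink and fix the scalaron on the brane. Parry, Pichler and Deeg \cite{ppd} obtained solutions obeying them for special scalar potentials, with a second brane acting as a regulator, and examined some of their perturbations. For an $R^4$ model, Mukohyama \cite{muk} related the warp factor to the tensions numerically. To our knowledge, it has not been established whether the $f(R)$ junction conditions admit a stable solution with a large hierarchy.

In this paper we settle this question for general $f$, and we compute the tuning and the radion mass of the resulting solutions. We use two known tools: the first-order method of DeWolfe, Freedman, Gubser and Karch \cite{dfgk}, and the stability criterion of Lesgourgues and Sorbo \cite{ls}. A link between a light radion and tuning is familiar from Goldberger-Wise models \cite{bell,cms}. We show that in $f(R)$ gravity neither can be avoided.

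Our units are $c=\hbar=1$ and the signature is mostly plus. The fifth coordinate $y\in[0,L]$ parametrizes the orbifold $S^1/Z_2$, and primes denote $d/dy$. The action is
\be\label{act}
S=\frac{1}{2\kappa^2}\int d^5x\sqrt{-g}\,f(R)-\tau_0\int_{y=0}d^4x\sqrt{-\gamma}-\tau_L\int_{y=L}d^4x\sqrt{-\gamma}~,
\ee
where $\gamma$ is the induced metric. As in \cite{rs}, the hidden brane at $y=0$ has $\tau_0>0$, and the visible brane is at $y=L$. We assume that the bulk curvature takes values in an open interval $I$ on which $f$ is smooth and
\be\label{ass}
F\equiv f_R>0~,\qquad f_{RR}\neq0~.
\ee
The first condition excludes a ghost graviton. The second makes the scalar-tensor description regular. The model of \cite{nk} is
\be\label{quad}
f=R+\alpha R^2-\Lambda~,\qquad \beta\equiv1+4\alpha\Lambda~.
\ee

The junction conditions are derived in Sec.~2 and the AdS vacuum is studied in Sec.~3. We construct the solutions in Sec.~4 and decide their stability in Sec.~5. Sec.~6 gives bounds valid for every $N$, and Sec.~7 gives the sharp behaviour at large $N$. We conclude in Sec.~8.

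\section{Duality transform and junction conditions}

By (\ref{ass}) we may use $F$ as an independent field. Define
\be
U=RF-f~,\qquad dU/dF=R~,
\ee
and replace $f(R)$ in (\ref{act}) by $FR-U(F)$. This action, with $F$ and the metric continuous on the orbifold, defines the theory in the presence of branes. It amounts to adding the standard Gibbons-Hawking term of $f(R)$ gravity \cite{ppd}.\footnote{Other boundary conditions, such as those of \cite{bd}, define a different theory.} The Weyl transformation $\tilde g_{AB}=F^{2/3}g_{AB}$ gives Einstein gravity with a canonical scalar $\phi$, a bulk potential $V$ and brane potentials $\lambda_i$:
\be\label{ein}
\phi=\frac{2}{\sqrt3\,\kappa}\ln F~,\qquad V=\frac{U}{2\kappa^2F^{5/3}}~,\qquad \lambda_i=\tau_iF^{-4/3}=\tau_i\,e^{-2\kappa\phi/\sqrt3}~.
\ee

We work mostly with the original metric,
\be
ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2~,\qquad A(0)=0~,\quad N\equiv A(L)~,
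\ee
and with the variables
\be
u=A'~,\qquad p=-F'~,\qquad w=3Fu+p~.
\ee
The Ricci tensor is $R_{\mu\nu}=(u'-4u^2)g_{\mu\nu}$, $R_{55}=4u'-4u^2$. The metric equations are
\[
FR_{AB}-\tfrac12fg_{AB}+(g_{AB}\Box-\nabla_A\nabla_B)F=\kappa^2T_{AB}~.
\]
The equation for $F$, the $55$ equation, and its difference with the $\mu\nu$ equation read
\begin{align}
8u'-20u^2&=R(F)~,\label{e1}\\
U+12Fu^2+8up&=0~,\label{e2}\\
w'+4up&=\kappa^2\left[\tau_0\delta(y)+\tau_L\delta(y-L)\right]~.\label{e3}
\end{align}
In the bulk, (\ref{e3}) takes either of the forms
\be\label{pp}
p'=-up-3Fu'=4up+\tfrac18D~,\qquad D\equiv5U-3RF~,
\ee
where the second form uses (\ref{e1}) and (\ref{e2}).

The right-hand side of (\ref{e1}) is continuous, so $u$ cannot jump. Being odd about each brane, $u$ vanishes there. Equations (\ref{e2}) and (\ref{e3}) then give the junction conditions
\be\label{jc}
u=U=0\ \text{ at } y=0,L~,\qquad p_0\equiv p(0^+)=\tfrac12\kappa^2\tau_0~,\qquad p_L\equiv p(L^-)=-\tfrac12\kappa^2\tau_L~,
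\ee
in agreement with \cite{ppd}. In particular, the configuration $A=k|y|$ with constant $\phi$ adopted in \cite{nk} is not a solution at $\alpha\neq0$, because the branes source the scalaron.

\section{Scalar dynamics near AdS vacuum}

Since $dU/dR=Rf_{RR}$, the function $U$ is strictly monotonic on each side of $R=0$. It has at most two zeros in $I$, and if there are two they satisfy $R_-<0<R_+$. We call $f$ {\it admissible} if
\be\label{adm}
f_{RR}>0\quad\text{and}\quad U\ \text{has two zeros in}\ I~.
\ee
Then $U<0$ between the zeros. We write $F_\pm=F(R_\pm)$ and $r=F_+/F_->1$.

Let $f$ be admissible. We have $D<0$ on $[0,R_+]$ and $D(R_-)>0$. On $[R_-,0]$ we have $dD/dR=2Rf_{RR}-3F<0$. Hence $D$ has exactly one zero $R_*=-20k^2$ in $[R_-,R_+]$, with $k>0$. Because $dV/dF=-D/(6\kappa^2F^{8/3})$, the potential decreases strictly for $F<F_*$ and increases strictly for $F>F_*$. Its minimum is the AdS vacuum, $u=k$, $p=0$, $U_*=-12F_*k^2$.

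Linearizing (\ref{pp}) about the vacuum gives
\be\label{mu}
\delta F''-4k\,\delta F'-\mu^2\delta F=0~,\qquad \mu^2=5k^2+\frac{3F_*}{8f_{RR}(R_*)}~.
\ee
The solutions are $e^{\Delta ky}$ and $e^{-(\Delta-4)ky}$, where
\be\label{Delta}
\Delta=2+\sqrt{4+\mu^2/k^2}>5~.
\ee
Thus the vacuum is a saddle point of the evolution in $y$.\footnote{It appears as an attractor in \cite{nk}, where the friction and force terms of the scalar equation are taken with the opposite signs.}

For the model (\ref{quad}), $U=\alpha R^2+\Lambda$ and $F_\pm=1\pm\sqrt{1-\beta}$. It is admissible exactly when $\alpha>0$ and $0<\beta<1$. In that case
\be\label{Dq}
F_*=\sqrt{4+5\beta}-2~,\qquad k^2=\frac{1-F_*}{40\alpha}~,\qquad \Delta=2+\sqrt{9+\frac{15F_*}{2(1-F_*)}}~,
\ee
and $\Delta$ takes every value in $(5,\infty)$.

\section{Modified RSI solutions}

Put $W=F^{-4/3}w$. For any $f$ obeying (\ref{ass}), Eqs.~(\ref{e2}) and (\ref{e3}) give
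\be\label{W}
W^2+\tfrac32\kappa^2V=F^{-8/3}p^2~,\qquad W'=\tfrac43F^{-7/3}p^2\geq0~.
\ee
Since $W(0)>0$, we have $W>0$ everywhere. In particular $p_L>0$, so the visible tension is negative.

Now let $f$ be admissible. We call a solution {\it monotonic} if $p>0$ on $[0,L]$. By (\ref{jc}), $F$ then decreases from $F_+$ to $F_-$. We use
\[
\sigma=\tfrac43\ln(F_+/F)\in[0,\ell]~,\qquad \ell=\tfrac43\ln r~,
\]
as the coordinate, and define $B(\sigma)=(-\frac32\kappa^2V)^{1/2}$. By Sec.~3, $B$ vanishes at both ends, has $dB/d\sigma>0$ on $(0,\sigma_*)$, and decreases on $(\sigma_*,\ell)$. Its maximum is $B_*=3kF_*^{-1/3}$. Equation (\ref{W}) becomes the first-order equation of \cite{dfgk},
\be\label{flow}
\frac{dW}{d\sigma}=\sqrt{W^2-B^2}~,\qquad W>B~.
\ee
Conversely, a solution of (\ref{flow}) defines $w$, $p$, $u=(w-p)/3F$ and $dy=-dF/p$. These obey (\ref{e2}), (\ref{e3}) and (\ref{jc}), with the tensions read off from (\ref{jc}). Differentiating (\ref{e2}) gives $p\,(8u'-20u^2-R)=0$, so (\ref{e1}) holds too. Note that $u>0$ between the branes, because $B>0$ there.

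Every solution of (\ref{flow}) has $W_*\equiv W(\sigma_*)>B_*$. We claim that every such value gives a solution on all of $[0,\ell]$. From $0\leq dW/d\sigma\leq W$ we get $e^{-\ell}W_*\leq W\leq e^{\ell}W_*$. For $\sigma>\sigma_*$ we have $W>B_*\geq B$. Integrating backwards, suppose that $W-B$ first vanishes at some $\sigma_1\in(0,\sigma_*)$. Its derivative there is $-dB/d\sigma<0$, so $W<B$ just to the right of $\sigma_1$, which is a contradiction. At $\sigma=0$ we have $W>0=B$. This proves the claim.

Different solutions do not cross, so $W(\sigma)$ and both $\tau_0$ and $|\tau_L|$ increase strictly with $W_*$. The hierarchy is
\be\label{N}
N=\int_0^Lu\,dy=\frac14\int_0^\ell\left(\frac{W}{\sqrt{W^2-B^2}}-1\right)d\sigma~.
\ee
It is continuous and strictly decreasing in $W_*$, and it tends to zero as $W_*\to\infty$. As $W_*\to B_*$, the data $(F,u,p)$ at $\sigma_*$ tend to the vacuum values. The solution then stays near the vacuum over an arbitrarily long range of $y$, so $N\to\infty$.

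In this last limit $W$ decreases uniformly to a function $W_c\geq B$ that solves the same differential equation. The argument of the claim gives
\be\label{Wc}
W_c(\sigma)>B(\sigma)\quad\text{for}\quad\sigma\neq\sigma_*~.
\ee
The visible tension tends to $-\tau_c$, where $\tau_c=2F_-^{4/3}W_c(\ell)/\kappa^2>0$.

We have proved the following. {\it For admissible $f$ and every $N>0$ there is exactly one monotonic solution. As $N$ runs from $0$ to $\infty$, $|\tau_L|$ decreases strictly from $\infty$ to $\tau_c$.} So $\tau_L$ determines the brane separation. The value of $\tau_0$ is then fixed too, which is the usual tuning of the four-dimensional cosmological constant.

The RSI geometry is recovered from the model (\ref{quad}) as $\alpha\to0$ with $\Lambda$ and $N$ fixed. Indeed, $F_\pm\to1$, $\ell\to0$ and $k^2\to-\Lambda/12$. If $W_*-B_*$ stayed away from zero, (\ref{N}) would force $N\to0$. Hence $W\to3k$ uniformly. Integrating $u=(w+F')/3F$ gives $A\to ky$, while (\ref{jc}) gives $\tau_0,-\tau_L\to6k/\kappa^2$.

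\section{Stability of modified RSI model}

We call a solution {\it stable} if its linear spectrum has no ghosts, and every mode other than the four-dimensional graviton has $m^2>0$. In this Section $f$ is any function obeying (\ref{ass}).

Tensor modes obey $-(Fe^{-4A}h')'=m^2Fe^{-2A}h$, with $h'=0$ on the branes. Multiplying by $h$ and integrating shows that $m^2\geq0$, with equality only for constant $h$. That mode is the graviton, and
\[
M_{\rm Pl}^2=\frac{2}{\kappa^2}\int_0^LFe^{-2A}dy~.
\]
As usual on the orbifold, vector perturbations are absorbed by the massive gravitons. Only the scalar modes remain to be studied.

Let dots denote $d/dz=e^{-A}d/dy$, and put $a=F^{1/3}e^{-A}$ and $\cH=\dot a/a$. In the longitudinal gauge the Einstein-frame metric is
\[
d\tilde s^2=a^2\left[(1+2\Psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\Psi)dz^2\right]~.
\]
In terms of $\chi=a^2\Psi$, Eqs.~(10), (16) and (17) of \cite{ls} read
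\be\label{LS}
\frac{d}{dz}\left(\frac{\dot\chi}{a\dot\phi^2}\right)=\left(\frac{2\kappa^2}{3}\dot\phi^2-m^2\right)\frac{\chi}{a\dot\phi^2}~,\qquad g_i\dot\chi+m^2\chi=0\ \text{ on the branes}~,
\ee
where
\be
g_i=\cH-\frac{\ddot\phi}{\dot\phi}\pm\frac a2\frac{d^2\lambda_i}{d\phi^2}~,
\ee
with the upper sign at $y=0$. We use the criterion established in Sec.~III of \cite{ls}: if $\cH<0$ throughout the interval, then scalar modes with $m^2\leq0$ are absent if and only if $\dot\phi$ has no zeros, $g_0>0$ and $g_L<0$.

In our case
\[
\cH=-\frac{e^{-A}w}{3F}<0~,\qquad \dot\phi=-\frac{2e^{-A}p}{\sqrt3\,\kappa F}~,
\]
so the criterion applies to every solution. On a brane we have $u=0$, $w=p$ and $\dot\phi=\pm\frac a2\,d\lambda_i/d\phi$. With (\ref{ein}), the three terms of $g_i$ add up to
\be\label{g}
g_i=e^{-A}\left[-\frac{p}{3F}-\left(\frac{p'}{p}+\frac pF\right)+\frac{4p}{3F}\right]=-e^{-A}\frac{p'}{p}=\frac{3RF}{8p}\,e^{-A}~.
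\ee
The last step uses (\ref{pp}) with $U=0$. The criterion therefore becomes
\be\label{crit}
p>0\ \text{ on }[0,L]\qquad\text{and}\qquad R(0)>0>R(L)~.
\ee
If (\ref{crit}) holds, then $R(0)$ and $R(L)$ are two zeros of $U$. Also $F(0)>F(L)$, which forces $f_{RR}>0$. So $f$ is admissible and the solution is monotonic. Conversely, the monotonic solutions of an admissible theory satisfy (\ref{crit}).

For these solutions, (\ref{LS}) in the coordinate $y$ is
\be\label{SL}
-(P\chi')'+q\chi=m^2\rho\chi~,\qquad \chi'=-m^2\,\frac{8pe^{2A}}{3RF}\,\chi\ \text{ on the branes}~,
\ee
where
\be
P=\frac{F^{5/3}e^{2A}}{p^2}~,\qquad q=\frac89F^{-1/3}e^{2A}~,\qquad\rho=e^{2A}P~.
\ee
Multiplying by $\chi$ and integrating by parts gives $m^2=E[\chi]/\|\chi\|^2$, with
\begin{align}
E[\chi]&=\int_0^L\left(P\chi'^2+q\chi^2\right)dy~,\label{E}\\
\|\chi\|^2&=\int_0^L\rho\chi^2dy+b_0\chi(0)^2+b_L\chi(L)^2~,\qquad b_i=\left.\frac{8F^{2/3}e^{4A}}{3|R|\,p}\right|_{i}~.\label{norm}
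\end{align}
Both forms are positive. The problem is regular and self-adjoint, so its spectrum $0<m_1^2<m_2^2<\dots$ is discrete and is given by the min-max principle. The lowest mode is the radion. There are no ghosts, because the four-dimensional kinetic terms of the scalar modes are
\[
-\int dz\,a^3\left[\frac{3}{\kappa^2}(\partial_\mu\Psi)^2+\frac12(\partial_\mu\delta\phi)^2\right]
\]
({\it cf.}~\cite{kmp}).

Together with Sec.~4, this gives our first main result. {\it A stable solution exists if and only if $f$ is admissible. In that case there is exactly one stable solution for each $N>0$, namely the monotonic one. For the model (\ref{quad}) with $\alpha\neq0$, stable solutions exist if and only if $\alpha>0$ and $0<\beta<1$.}

\section{Bounds on tuning and radion mass}

From now on $f$ is admissible and the solution is monotonic. Both the tuning and the radion mass are controlled by the integral
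\be
J=\int_0^N\frac{Fe^{4A}}{p^2}\,dA~,
\ee
which we bound first.

Put $G=pe^A$ and introduce the coordinate $s$ by $ds=Fe^{6A}dA$, $s(0)=0$. The first form of (\ref{pp}) gives $dG/ds=-3e^{-5A}u'/u$. Differentiating (\ref{e1}) gives $u''=R'/8+5uu'$. Hence, between the branes,
\be\label{conv}
\left(\frac{dG}{ds}\right)'=3e^{-5A}\left(\frac{u'^2}{u^2}-\frac{R'}{8u}\right)>0~,
\ee
because $R'=-p/f_{RR}<0$. So $G$ is a convex function of $s$ and lies below its chord. The integral of the inverse square of the chord is $s(L)/[G(0)G(L)]$, and $s(L)\geq F_-(e^{6N}-1)/6$. Therefore
\be\label{J}
J=\int_0^{s(L)}\frac{ds}{G^2}\geq\frac{F_-\left(e^{5N}-e^{-N}\right)}{6\,p_0\,p_L}~.
\ee

Next we vary the solution within the family, at fixed $F$. Equation (\ref{W}) gives $\delta p=(w/p)\,\delta w$, and (\ref{e3}) reads $dw/dF=4(w-p)/3F$. It follows that $\delta w'=4u\,\delta w$, so that $\delta w=e^{4(A-N)}\delta p_L$. Varying $N=\int_{F_-}^{F_+}(w/p-1)\,dF/3F$ then gives the exact relation
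\be\label{dN}
-\frac{dN}{dp_L}=e^{-4N}\int_0^N\frac{(w+p)\,e^{4A}}{p^2}\,dA=\frac{e^{-4N}}{4}\int_0^L\frac{|U|\,e^{4A}}{p^2}\,dy~,
\ee
where the last step uses (\ref{e2}). Since $W$ increases, $(w+p)/F\geq F^{1/3}W\geq F_-^{1/3}F_+^{-4/3}p_0$. With (\ref{J}) we obtain
\be\label{sens}
-\frac{dN}{d\ln|\tau_L|}\geq\frac{e^N-e^{-5N}}{6\,r^{4/3}}~.
\ee

For the radion mass we use the trial function $\chi=1$, so that $m_1^2\leq\int q\,dy\big/\int\rho\,dy$. Direct differentiation gives $qW=\frac43(F^{-2/3}e^{2A})'$, and hence
\[
\int_0^Lq\,dy\leq\frac{4e^{2N}}{3F_-^{2/3}\,W(0)}~.
\]
Also $u\leq w/3F\leq F^{1/3}W(L)/3$, so
\[
\int_0^L\rho\,dy=\int_0^N\frac{\rho}{u}\,dA\geq\frac{3F_-^{1/3}J}{W(L)}~.
\]
We now insert (\ref{J}) and $W(L)/W(0)=r^{4/3}p_L/p_0$. We also integrate the reciprocal of (\ref{sens}) from $N$ to infinity.

This gives our second main result. {\it Every stable solution, for every $f$ and every $N$, satisfies}
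\be\label{bounds}
0<\ln\frac{|\tau_L|}{\tau_c}\leq\frac{6\,r^{4/3}}{e^N-e^{-5N}}~,\qquad
0<m_1^2\leq\frac{r^{4/3}\,\kappa^4\tau_L^2}{3F_-^2\,\sinh3N}~.
\ee
The constants $r$, $F_-$ and $\tau_c$ do not depend on $N$.

\section{Large hierarchy}

We now fix $f$ and let $N\to\infty$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of $N$ and $y$, and $X\asymp Y$ if this holds both ways.

First we find the profile of $p$. Near the vacuum, (\ref{W}) expresses $w$ and $u$ smoothly through $(F,p)$. So (\ref{pp}) and $F'=-p$ form a smooth planar system with the saddle (\ref{mu}). By the stable manifold theorem there are smooth local coordinates $(\xi,\eta)$ whose axes are the unstable and stable curves. In them
\be\label{saddle}
\xi'=\xi\left[\Delta k+O(|\xi|+|\eta|)\right]~,\qquad\eta'=\eta\left[-(\Delta-4)k+O(|\xi|+|\eta|)\right]~.
\ee
We normalize them so that, up to quadratic terms,
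\[
p=\xi+\eta~,\qquad F-F_*=\frac{\eta}{(\Delta-4)k}-\frac{\xi}{\Delta k}~.
\]

Our solution crosses $F=F_*$ with small positive $p$, so it has $\xi,\eta>0$. Fix a small box $0<\xi,\eta\leq\epsilon$. The solution enters it at some $y_1$ through $\eta=\epsilon$ and leaves it at some $y_2$ through $\xi=\epsilon$. Inside the box $\xi$ grows and $\eta$ decays at rates bounded away from zero, so $\int(\xi+\eta)\,dy$ is bounded. Integrating (\ref{saddle}) then gives $\xi\asymp e^{\Delta k(y-y_2)}$ and $\eta\asymp e^{-(\Delta-4)k(y-y_1)}$. The integral of $|u-k|$ over the box is bounded for the same reason.

As $N\to\infty$, $\xi(y_1)$ and $\eta(y_2)$ tend to zero. Since $F$ is monotonic, $|F-F_*|$ is therefore bounded away from zero outside the box. There $p\asymp1$, by (\ref{W}), (\ref{Wc}) and $W>W_c$. From $dy=-dF/p$ it follows that $y_1$ and $L-y_2$ are bounded. Altogether, uniformly on $[0,L]$,
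\be\label{prof}
A=ky+O(1)~,\qquad p\asymp e^{-(\Delta-4)ky}+e^{\Delta k(y-L)}~.
\ee
The two terms in $p$ are equal at $y_\times=\Delta L/(2\Delta-4)$, and
\be\label{rho}
\rho\asymp e^{\Delta N}e^{-(2\Delta-4)k|y-y_\times|}~,\qquad b_0\asymp\rho(0)\asymp1~,\qquad b_L\asymp\rho(L)\asymp e^{4N}~.
\ee

The function $|U|$ is bounded, and it is close to $12F_*k^2$ near $y_\times$. So (\ref{dN}) gives $-dN/dp_L\asymp e^{(\Delta-4)N}$, which determines the tuning. The trial function $\chi=1$ has $E[1]\asymp e^{2N}$ and $\|1\|^2\asymp e^{\Delta N}$, whence $m_1^2\lesssim e^{-(\Delta-2)N}$.

It remains to bound the masses from below. By (\ref{rho}), $1/P=e^{2A}/\rho$ grows exponentially away from $y_\times$ in both directions, because $2\Delta-4>2$. The Cauchy-Schwarz inequality gives, for any $\chi$,
\be\label{CS}
\left[\chi(y)-\chi(y_\times)\right]^2\leq E[\chi]\left|\int_{y_\times}^y\frac{dy}{P}\right|\lesssim\frac{e^{2ky}}{\rho(y)}\,E[\chi]~.
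\ee
Inserting this in (\ref{norm}) yields
\be\label{poin}
\|\chi-\chi(y_\times)\|^2\lesssim e^{2N}E[\chi]~.
\ee
The min-max principle, applied to the hyperplane $\chi(y_\times)=0$, now gives $m_2^2\gtrsim e^{-2N}$.

On the interval $[L-1/k,L]$ we have $q\asymp e^{2N}$, and (\ref{CS}) gives $\chi(y_\times)^2\lesssim\chi(y)^2+e^{-2N}E[\chi]$. Averaging over this interval gives $\chi(y_\times)^2\lesssim e^{-2N}E[\chi]$. With (\ref{poin}) we find
\[
\|\chi\|^2\lesssim e^{\Delta N}\chi(y_\times)^2+e^{2N}E[\chi]\lesssim e^{(\Delta-2)N}E[\chi]~,
\]
so that $m_1^2\gtrsim e^{-(\Delta-2)N}$.

Finally, a tensor trial function with $h(0)=0$ obeys $h(y)^2\lesssim e^{4ky}\int Fe^{-4A}h'^2dy$. Its norm $\int Fe^{-2A}h^2dy$ is therefore at most a constant times $e^{2N}\int Fe^{-4A}h'^2dy$. By min-max, the massive gravitons have $m^2\gtrsim e^{-2N}$.

This is our third main result. {\it At large $N$ the stable solutions satisfy}
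\be\label{sharp}
|\tau_L|-\tau_c\asymp e^{-(\Delta-4)N}~,\qquad m_1^2\asymp e^{-(\Delta-2)N}~,
\ee
{\it while all other massive modes have $m^2\gtrsim e^{-2N}$.} By (\ref{Dq}), $\Delta\to5$ as $\beta\to0$. Hence the exponents $1$ and $3$ in (\ref{bounds}) cannot be improved, even within the $R^2$ models. For the value $\beta=1/2$ used in \cite{nk}, $\Delta\approx6.26$.

\section{Conclusion}

The stability claimed in \cite{nk} holds in a stronger form, but on a different background. The $R^2$ term removes the kinks of the RSI warp factor and ties the curvature on the branes to the two zeros of the scalar potential. The resulting solution exists for every hierarchy, and its radion is massive, so no Goldberger-Wise field is needed for stability. The range $0<\beta<1$, chosen in \cite{nk} to make the potential bounded below with an AdS minimum, is exactly the range in which this happens for $\alpha>0$. For general $f(R)$ the corresponding condition is (\ref{adm}).

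However, the hierarchy obtained in this way is not natural. Stability requires $f_{RR}>0$, and this makes the scalaron heavy, $\mu^2>5k^2$. For $e^N=10^{16}$, the visible tension must then be adjusted to one part in $10^{16}$ or better, and the radion lies at least a factor $10^{8}$ below the KK scale. Both statements hold up to the explicit $N$-independent constants in (\ref{bounds}). The untuned self-stabilization proposed in \cite{cs,das,ems} therefore cannot be realized with pure-tension branes in any theory obeying (\ref{ass}).

Our results are classical and concern linear perturbations of flat branes. They do not cover other curvature invariants, scalaron-dependent brane couplings, or additional bulk fields. An untuned hierarchy on flat branes needs some ingredient of this kind, or a failure of (\ref{ass}).

\end{document}
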